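\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{Prop}[subsection]{Proposition}

\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\varepsilon}\newcommand{\f}{\varphi}
\newcommand{\half}{\tfrac12}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ub}{\underline}
\newcommand{\Proof}{\noindent\underline{Proof}\quad}
\newcommand{\fin}{$\;\diamond$\par\medskip}

\begin{document}

\title{\bf A Short Construction of Curvature Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
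We give a short proof, without coordinates, of the theorem by which Franchi and Le Jan construct the covariant $\Xi$-diffusions of a Lorentz manifold. The assertions on the Liouville measure come from a single change of variables, once the diffusion is realised as the projection of a volume-preserving flow carrying one more angle. This also shows that the Liouville measure is invariant exactly when the reversed diffusion does not explode.
\end{abstract}

\centerline{\bf Contents}\smallskip\noindent
\ref{sec.I}) Introduction \hfill page \pageref{sec.I}\\
\ref{sec.P}) Vector fields and stochastic equations \hfill page \pageref{sec.P}\\
\ref{sec.X}) The $\Xi$-diffusion \hfill page \pageref{sec.X}\\
\ref{sec.L}) Invariance of the Liouville measure \hfill page \pageref{sec.L}\\
\ref{sec.S}) The sectional generator \hfill page \pageref{sec.S}\\
\ref{sec.R}) References \hfill page \pageref{sec.R}

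\section{Introduction}\label{sec.I}

Relativistic diffusions go back to Dudley [Du], who let the velocity of a particle in Minkowski space perform a hyperbolic Brownian motion. Franchi and Le Jan carried this process over to Lorentz manifolds in [F-LJ1]. In [F-LJ2] they allowed the intensity of the noise to be any smooth function $\Xi\ge0$ of position and velocity, for instance a multiple of the scalar curvature or of the energy.

The central result of [F-LJ2] is its Proposition 3.2.1, quoted as Theorem 3.2.1 in [B-F]. It constructs this $\Xi$-diffusion on the frame bundle, projects it onto the unit tangent bundle, gives both generators, and states invariance properties of the Liouville measure. It is restated below as Theorem \ref{the.main}. The original proof writes the equation of each frame vector in a chart, computes all the It\^o corrections, and recognises the generators by comparison with the case of constant $\Xi$. Bailleul and Franchi [B-F] indicate why the process projects, and refer for details to [F-LJ1], [F-LJ2] and [B], the last of which treats a wider class of models.

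Our proof has two parts.

\smallskip\noindent
- The construction, the covariance, the two generators and the adjoint take a few lines each (Section \ref{sec.proof}). We use one operator identity and three elementary properties of the canonical vector fields. No Christoffel symbol and no equation for the spacelike frame vectors is needed, and the local equations of [F-LJ2] become a corollary. This part contains everything that the computation of [F-LJ2] establishes.

\smallskip\noindent
- For the invariance of the Liouville measure, [F-LJ2] only invokes the antisymmetry of the vector fields. That gives infinitesimal invariance, which is weaker: the absence of explosion has to be understood in both directions of time (Remark \ref{rem.past}). Section \ref{sec.L} gives a complete proof. Adding one angle to the state space makes all the vector fields divergence-free. The case of a general $\Xi$ then reduces to that of a volume-preserving flow.

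\smallskip
Section \ref{sec.S} is independent of the main proof. It shows that the same properties of the canonical fields also replace the index computations behind the other construction of [F-LJ2], the sectional generator. We do not return to the Robertson-Walker examples.

Projecting by means of rotational symmetry is the idea of the Eells-Elworthy-Malliavin construction of Brownian motion (see [I-W]), and it is used in [F-LJ1] for constant $\Xi$. The Lipschitz continuity of $\sqrt\Xi$ is classical and is used in [F-LJ2]. The gap between invariance and infinitesimal invariance is well known in the theory of elliptic diffusions, see [B-K-R]. We have not met the auxiliary angle of Section \ref{sec.angle} elsewhere. From stochastic analysis we use only standard It\^o calculus and the textbook facts stated as (A) and (B) below.

\section{Vector fields and stochastic equations}\label{sec.P}

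\subsection{Three properties of the frame bundle}\label{sec.frame}

Let $(\M,g)$ be a smooth, connected, oriented and time-oriented Lorentz manifold of dimension $1+d$, and let $\eta={\rm diag}(1,-1,\dots,-1)$. Write $T^1\M$ for the bundle of future-directed unit vectors, and $G=G(\M)$ for the bundle of direct pseudo-orthonormal frames $u=(\xi;e_0,\dots,e_d)$ with $e_0$ future-directed. The fibres of $\pi_1:u\mapsto(\xi,e_0)$ are the orbits of the compact group $SO(d)$, so $\pi_1$ is proper. We identify functions on $T^1\M$ with $SO(d)$-invariant functions on $G$.

Let $H_k$ be the canonical horizontal fields of the Levi-Civita connection, and $V_{ij}$ the vertical fields, given by $V_{ij}e_k=\eta_{ik}e_j-\eta_{jk}e_i$. The \ub{boosts} $V_j:=V_{0j}$, $1\le j\le d$, satisfy $V_je_0=e_j$ and $V_je_j=e_0$. The structure equations (see [K-N]) are
\begin{equation}\label{f.str}
\begin{gathered}
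{[V_{ij},V_{k\ell}]}=\eta_{ik}V_{j\ell}+\eta_{j\ell}V_{ik}-\eta_{i\ell}V_{jk}-\eta_{jk}V_{i\ell}\,,\\
[V_{ij},H_k]=\eta_{ik}H_j-\eta_{jk}H_i\,,\qquad
[H_i,H_j]=\sum_{k<\ell}\RR_{ij}{}^{k\ell}\,V_{k\ell}\,.
\end{gathered}
\end{equation}
The \ub{Liouville measure} $\mu$ is the density giving volume one to the basis $(H_k\,;V_{ij},\,i<j)$ at every point. Locally it is the product of the volume of $g$ and a Haar measure of the Lorentz group.

\medskip\noindent
(a) \emph{The fields $H_k$ and $V_{ij}$ are divergence-free for $\mu$.} Indeed, if $X$ belongs to the above basis, then $-\dv X$ is the sum, over the basis fields $Y$, of the $Y$-component of $[X,Y]$. Each of these components is zero by (\ref{f.str}).

\medskip\noindent
(b) Call \ub{symmetry} a diffeomorphism $S$ of $G$ such that $S_*H_0=H_0$ and $S_*V_j=\sum_kr_{kj}V_k$ for a constant orthogonal matrix $r$. \emph{Rotations and isometries are symmetries.} Indeed, $SO(d)$ acts on the indexes $1,\dots,d$ of $H_k$ and $V_{ij}$ as on tensor indexes. An isometry preserving the time orientation lifts to $G$ with $r={\rm Id}$; if it reverses the orientation, we follow its lift by $e_d\mapsto-e_d$, and $r$ is a reflection.

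\medskip\noindent
(c) \emph{For smooth functions $f,h$ on $T^1\M$,}
\[
H_0f=\LL^0f,\qquad \sum_jV_j^2f=\Delta^vf,\qquad \sum_jV_jh\;V_jf=\langle\nabla^vh,\nabla^vf\rangle .
\]
Here $\LL^0$ generates the geodesic flow, while $\nabla^v$ and $\Delta^v$ are the gradient and Laplacian of the hyperbolic space $T^1_\xi\M$. The first formula is the definition of $H_0$. The other two hold because the integral curves of the $V_j$ through $u$ project onto $\tau\mapsto\cosh\tau\,e_0+\sinh\tau\,e_j$. These are $d$ geodesics of $T^1_\xi\M$ with orthonormal initial velocities.

\subsection{Equations with locally Lipschitz coefficients}

Let $L$ be a smooth second order operator on a manifold $N$, and let $X_1,\dots,X_m$ be locally Lipschitz vector fields with $L(F^2)-2F\,LF=\sum_a(X_aF)^2$ for all smooth $F$. Given a Brownian motion $w$ in $\R^m$, consider
\begin{equation}\label{f.sde}
dF(\f_s)=LF(\f_s)\,ds+\sum_aX_aF(\f_s)\,dw^a_s\qquad\hbox{for all }F\in C^\infty(N).
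\end{equation}
In a chart this is an It\^o system with locally Lipschitz coefficients. The following is standard; see [I-W, Ch.~IV and \S V.1] and [K, \S\S3.4, 4.7]. (The statements made there in $\R^n$ apply after embedding $N$ as a closed submanifold and extending the coefficients.)

\medskip\noindent
(A) \emph{From each $x\in N$, Equation (\ref{f.sde}) has a maximal solution $\f_s(x)$, $0\le s<\zeta(x)$, unique pathwise and in law. The lifetime $\zeta(x)$ is positive, and when it is finite the path leaves every compact set. The solution is a strong Markov process with generator $L$. It has a version such that, almost surely, the set $\{(s,x):s<\zeta(x)\}$ is open and $(s,x)\mapsto\f_s(x)$ is continuous on it.}

\medskip
We also recall the classical argument, due to Glaeser, for square roots.

\begin{lem}\label{lem.sqrt}
The square root of a smooth function $h\ge0$ is locally Lipschitz.
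\end{lem}
\Proof We may suppose that $h\in C_c^\infty(\R^n)$, with Hessian bounded by $C>0$. Taylor's formula gives $0\le h\big(x-\nabla h(x)/C\big)\le h(x)-|\nabla h(x)|^2/2C$. Hence $|\nabla\sqrt{h+\delta}\,|\le\sqrt{C/2}$ for all $\delta>0$, and we let $\delta\to0$.\fin

\section{The $\Xi$-diffusion}\label{sec.X}

\subsection{Statement}

Fix a smooth function $\Xi\ge0$ on $T^1\M$, and set $\sigma:=\sqrt\Xi$. The equation of [F-LJ2], driven by a Brownian motion $w$ in $\R^d$, is
\begin{equation}\label{f.strat}
d\Phi_s=\Big(H_0+\tfrac14\sum_{j=1}^d(V_j\Xi)\,V_j\Big)(\Phi_s)\,ds+\sum_{j=1}^d(\sigma V_j)(\Phi_s)\circ dw^j_s\,.
\end{equation}
Its solution is the \ub{$\Xi$-diffusion}. Replacing $H_0$ by $-H_0$ defines the \ub{reversed $\Xi$-diffusion} $\Phi^*$. Denote by $\zeta,\zeta^*$ their lifetimes, and by $P_t,P_t^*$ their semigroups, so that $P_tf(u)=\E[f(\Phi_t(u))\,;\,t<\zeta(u)]$. \ub{Covariance} means equivariance of the law under the isometries which preserve the time orientation and $\Xi$. The condition on $\Xi$ is automatic when $\Xi$ is a function of the scalar curvature and the energy.

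\begin{theo}\label{the.main}
$(i)$ From any $u\in G$, Equation (\ref{f.strat}) has a unique solution $\Phi_s(u)$, defined up to a positive explosion time $\zeta(u)\le\infty$. It is a covariant diffusion, with $SO(d)$-invariant generator
\[
\HH_\Xi=H_0+\half\sum_{j=1}^dV_j\,\Xi\,V_j\,.
\]
$(ii)$ The projection $(\xi_s,\dot\xi_s):=\pi_1(\Phi_s)$ is a covariant diffusion on $T^1\M$, with the same lifetime and with generator $\LL^0+\half\nabla^v\,\Xi\,\nabla^v$.

\smallskip\noindent
$(iii)$ The adjoint of $\HH_\Xi$ with respect to $\mu$ is $\HH^*_\Xi=-H_0+\half\sum_jV_j\,\Xi\,V_j\,$.

\smallskip\noindent
$(iv)$ For $t>0$ and Borel functions $f,h\ge0$, we have $\int h\,P_tf\,d\mu=\int f\,P_t^*h\,d\mu$. Hence $\mu$ is invariant if and only if $\zeta^*(u)=\infty$ almost surely, for $\mu$-almost every $u$. In particular $\mu$ is invariant if there is no explosion in either direction of time.

\smallskip\noindent
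$(v)$ Suppose that $\Xi$ is a function on $\M$. Fix $t>0$, and drive $\Phi^*$ by $w^*_s:=w_{t-s}-w_t$, $0\le s\le t$. Then almost surely $\Phi_t$ maps the restriction of $\mu$ to $\{\zeta>t\}$ onto the restriction of $\mu$ to $\{\zeta^*>t\}$. In particular, if there is no explosion in either direction, the stochastic flow preserves $\mu$.
\end{theo}

\begin{cor}\label{cor.loc}
In any chart of $\M$ we have $d\xi_s=\dot\xi_s\,ds$ and
\[
d\dot\xi^k=dM^k+\Big(-\Gamma^k_{ij}\,\dot\xi^i\dot\xi^j+\tfrac d2\,\Xi\,\dot\xi^k+\half\,(\dot\xi^k\dot\xi^\ell-g^{k\ell})\,\frac{\partial\Xi}{\partial\dot\xi^\ell}\Big)\,ds\,,
\]
where $M$ is a local martingale with $d[M^k,M^\ell]=\Xi\,(\dot\xi^k\dot\xi^\ell-g^{k\ell})\,ds$.
\end{cor}

\subsection{Construction, projection and adjoint}\label{sec.proof}

\noindent\ub{Proof of $(i)$, $(ii)$, $(iii)$}\quad
The It\^o correction in (\ref{f.strat}) is half the sum of the operators
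\[
(\sigma V_j)^2=\Xi\,V_j^2+\half\,(V_j\Xi)\,V_j\,.
\]
Both sides vanish where $\Xi=0$, since $d\Xi=0$ there (see also Remark \ref{rem.strat}). Adding the drift of (\ref{f.strat}) gives $\HH_\Xi$. So (\ref{f.strat}) is the equation
\begin{equation}\label{f.ito}
dF(\Phi_s)=\HH_\Xi F(\Phi_s)\,ds+\sum_j(\sigma V_jF)(\Phi_s)\,dw^j_s\,,\qquad F\in C^\infty(G).
\end{equation}
By Lemma \ref{lem.sqrt} and (A), it defines a unique diffusion, with generator $\HH_\Xi$.

Let $S$ be a symmetry preserving $\Xi$, with matrix $r$. As $r$ is orthogonal, $\HH_\Xi$ commutes with $S$. Applying (\ref{f.ito}) to $F\circ S$, we see that $S(\Phi_s)$ solves (\ref{f.ito}) for the Brownian motion $rw$. By uniqueness in law,
\begin{equation}\label{f.equiv}
S\big(\Phi(u)\big)\ \hbox{ has the law of }\ \Phi(Su).
\end{equation}
For isometries, this is the covariance of $\Phi$ and of $\pi_1(\Phi)$. For rotations, it says that the law of $\pi_1(\Phi(u))$ depends only on $\pi_1(u)$. The strong Markov property therefore passes from $\Phi$ to $\pi_1(\Phi)$ (Dynkin's criterion). The two processes explode together because $\pi_1$ is proper. By (c), for $f$ on $T^1\M$,
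\[
\HH_\Xi f=\LL^0f+\half\,\Xi\,\Delta^vf+\half\langle\nabla^v\Xi,\nabla^vf\rangle=\LL^0f+\half\nabla^v\,\Xi\,\nabla^vf .
\]
Finally, by (a), $H_0$ and the $V_j$ are antisymmetric on $C_c^\infty(G)$, which gives $(iii)$.\fin

\noindent\ub{Proof of Corollary \ref{cor.loc}}\quad
Take $F=\xi^k$ and $F=\dot\xi^k$ in (\ref{f.ito}). Use the geodesic equation for $H_0$, together with $V_j\xi^k=0$, $V_j\dot\xi^k=e_j^k$, $V_j^2\dot\xi^k=\dot\xi^k$ and $\sum_je_j^ke_j^\ell=\dot\xi^k\dot\xi^\ell-g^{k\ell}$.\fin

\begin{rem}\label{rem.strat}{\rm
As $\sigma$ need not be differentiable at its zeros, one may simply take (\ref{f.ito}) as the meaning of (\ref{f.strat}). The equivalence also holds literally. By the product rule, it suffices to check that, under either equation, $Y:=\sigma(\Phi)$ is a semimartingale with $d[Y,w^j]=\half V_j\Xi(\Phi)\,ds$.

Assume (\ref{f.ito}), and set $\sigma_\e:=\sqrt{\Xi+\e^2}$ for $0<\e\le1$. By Lemma \ref{lem.sqrt}, $d\sigma_\e$ is locally bounded, uniformly in $\e$. So is $\sigma_\e V_j^2\sigma_\e=\half V_j^2\Xi-(V_j\sigma_\e)^2$, and hence so is $\HH_\Xi\sigma_\e$. Moreover $\sigma V_j\sigma_\e\to\half V_j\Xi$, locally boundedly. Letting $\e\to0$ in (\ref{f.ito}) with $F=\sigma_\e$ shows that $Y-\half\sum_j\int V_j\Xi(\Phi)\,dw^j$ has locally Lipschitz paths, as required.

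Assume (\ref{f.strat}). Its integrands are semimartingales and $V_1$ never vanishes, so $Y$ is a semimartingale. From $Y^2=\Xi(\Phi)$ we get the bracket on $\{Y>0\}$. On $\{Y=0\}$ we have $V_j\Xi(\Phi)=0$, and $d[Y,Y]$ does not charge this set, by the occupation formula.
}\end{rem}

\section{Invariance of the Liouville measure}\label{sec.L}

Fix $t>0$ throughout this section. For a Brownian motion $b$, set $b^*_s:=b_{t-s}-b_t$.

\subsection{Flows of divergence-free fields}

Let $N$ be a manifold with a smooth positive density $\nu$, and let $Y_0,\dots,Y_m$ be smooth vector fields on $N$. Denote by $\f$ and $\f^*$ the maximal solutions of
\[
d\f=Y_0(\f)\,ds+\sum_{a\ge1}Y_a(\f)\circ db^a,\qquad
d\f^*=-Y_0(\f^*)\,ds+\sum_{a\ge1}Y_a(\f^*)\circ db^{*a}.
\]
Two familiar facts about ordinary differential equations remain true for such equations; see [I-W, \S V.2] and [K, \S\S4.3, 4.4, 4.8].

\medskip\noindent
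(B) \emph{If the $Y_a$ have compact support, then almost surely the $\f_s$ are diffeomorphisms, and $\f^*_s\circ\f_t=\f_{t-s}$ for $0\le s\le t$. The Jacobian of $\f_t$ at $x$ with respect to $\nu$ is}
\[
\exp\Big(\int_0^t\dv Y_0(\f_s(x))\,ds+\sum_{a\ge1}\int_0^t\dv Y_a(\f_s(x))\circ db_s^a\Big).
\]

To allow for explosion, take non-negative $f,h,\chi\in C_c(N)$. For a path $\omega$ whose lifetime exceeds $t$, set
\[
\Lambda(\omega):=h(\omega_0)\,f(\omega_t)\,\min_{s\le t}\chi(\omega_s),\qquad
\Lambda^*(\omega):=f(\omega_0)\,h(\omega_t)\,\min_{s\le t}\chi(\omega_s).
\]
For all other paths, set $\Lambda=\Lambda^*=0$.

\begin{lem}\label{lem.flow}
If $Y_0,\dots,Y_m$ are divergence-free, with arbitrary supports, then almost surely
$\int\Lambda(\f(x))\,\nu(dx)=\int\Lambda^*(\f^*(y))\,\nu(dy)$.
\end{lem}
\Proof Only paths which stay in $K:={\rm supp}\,\chi$ contribute. So neither side changes if we multiply the fields by a compactly supported smooth function equal to 1 near $K$, and then (B) applies. Substitute $y=\f_t(x)$. The path $\f^*(y)$ is $\f(x)$ run backwards, so $\Lambda^*(\f^*(y))=\Lambda(\f(x))$. Where this quantity is not zero, the path stays in $K$, on which the divergences vanish. The Jacobian is therefore 1 at almost every such $x$.\fin

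\subsection{Adding one angle}\label{sec.angle}

The field $\sigma V_j$ has divergence $V_j\sigma$, so Lemma \ref{lem.flow} does not apply directly to (\ref{f.strat}). We let an auxiliary circle absorb this divergence.

\begin{prop}\label{pro.rev}
For non-negative $f,h,\chi\in C_c(G)$ we have
\begin{equation}\label{f.rev}
\E\int\Lambda(\Phi(u))\,\mu(du)=\E\int\Lambda^*(\Phi^*(u))\,\mu(du).
\end{equation}
If $\Xi$ is a function on $\M$ and $\Phi^*$ is driven by $w^*$, the two integrals are equal almost surely.
\end{prop}
\Proof 1) Suppose first that $\Xi>0$, so that $\sigma$ is smooth. If $\Xi$ is a function on $\M$, then $V_j\sigma=0$. In that case (\ref{f.strat}) involves only the divergence-free fields $H_0$ and $\sigma V_j$, and Lemma \ref{lem.flow} is the claim.

In general, take $N:=G\times(\R/2\pi\mathbb Z)$ and $\nu:=\mu\otimes\frac{d\theta}{2\pi}$. Define real vector fields $A_j,B_j$ on $N$ by
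\[
Z_j=A_j+iB_j:=e^{i\theta}\big(\sigma V_j+i\,(V_j\sigma)\,\partial_\theta\big).
\]
They are divergence-free, since $\dv Z_j=e^{i\theta}V_j\sigma+i\,(V_j\sigma)\,\partial_\theta e^{i\theta}=0$. For a real function $F$ on $G$ we have $Z_jF=e^{i\theta}\sigma V_jF$, whence
\[
(A_j^2+B_j^2)F={\rm Re}\,(\bar Z_jZ_jF)=\sigma V_j(\sigma V_jF)+\sigma\,(V_j\sigma)\,V_jF=V_j(\Xi\,V_jF).
\]
Let $\f=(\Psi,\theta)$ solve $d\f=H_0\,ds+\sum_j(A_j\circ d\beta^j+B_j\circ d\gamma^j)$, where $(\beta,\gamma)$ is a Brownian motion in $\R^{2d}$. By the two formulas just obtained,
\[
dF(\Psi_s)=\HH_\Xi F(\Psi_s)\,ds+\sum_j(\sigma V_jF)(\Psi_s)\,\big(\cos\theta_s\,d\beta^j_s+\sin\theta_s\,d\gamma^j_s\big).
\]
By L\'evy's theorem, $\int(\cos\theta\,d\beta+\sin\theta\,d\gamma)$ is a Brownian motion in $\R^d$ (put $\theta_s=0$ after explosion). So $\Psi$ solves (\ref{f.ito}), and it is maximal because the circle is compact. Thus $\Psi$ is a $\Xi$-diffusion, whatever $\theta_0$ may be. In the same way $\f^*$ projects onto a reversed $\Xi$-diffusion. Apply Lemma \ref{lem.flow} with $f,h,\chi$ regarded as functions on $N$, and take expectations. This is (\ref{f.rev}).

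\smallskip
2) For general $\Xi\ge0$, let $\Phi^\e$ be the $(\Xi+\e^2)$-diffusion driven by $w$. By Lemma \ref{lem.sqrt}, $\sqrt{\Xi(u)+\e^2}$ is locally Lipschitz on $G\times\R$. So (A) applies to the pair $(\Phi^\e,\e)$, in which $\e$ is just part of the starting point.

Its continuity statement shows that for each $u$, almost surely, $\Lambda(\Phi^\e(u))\to\Lambda(\Phi(u))$ as $\e\to0$. Indeed, if $\zeta(u)>t$, the paths converge uniformly on $[0,t]$. If $\zeta(u)\le t$, then $\Phi_s(u)\notin{\rm supp}\,\chi$ for some $s<\zeta(u)$. The same then holds for $\Phi^\e_s(u)$ when $\e$ is small, and $\Lambda$ vanishes on all these paths.

The reversed diffusions converge in the same way. The integrands are bounded by constant multiples of $h(u)$ and $f(u)$. By Fubini's theorem and dominated convergence, both conclusions of 1) pass to the limit along $\e=1/n$.\fin

\noindent\ub{Proof of Theorem \ref{the.main} $(iv)$, $(v)$}\quad
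Let $\chi$ increase to 1 in (\ref{f.rev}). This gives the identity in $(iv)$ for non-negative $f,h\in C_c(G)$, hence for all Borel $f,h\ge0$. With $h=1$ it reads $\mu P_t=(P_t^*1)\,\mu$, which is the stated criterion.

If $\Xi$ is a function on $\M$, let $\chi$ and then $h$ increase to 1, along sequences, in the almost sure identity. We get, almost surely,
\[
\int_{\{\zeta>t\}}f\circ\Phi_t\,d\mu=\int_{\{\zeta^*>t\}}f\,d\mu .
\]
A countable family of functions $f$ suffices to identify the two measures. In the absence of explosion, both domains of integration almost surely have full measure, by Fubini's theorem.\fin

\begin{rem}\label{rem.past}{\rm
It is not enough to exclude explosion towards the future. Take the half-space $\{\xi^0>0\}$ of Minkowski space, with $\Xi=0$. Then $\zeta=\infty$ everywhere. But $\dot\xi^0\ge1$, so $\mu P_t$ gives no mass to $\{\xi^0<t\}$, and $\mu$ is not invariant. The same obstruction occurs, for every $\Xi$, in the Einstein-de Sitter-like manifolds of [F-LJ2]. The hypothesis of non-explosion in [F-LJ2] must therefore include the reversed diffusion, and $(iv)$ shows that this part of it is also necessary.
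}\end{rem}

\section{The sectional generator}\label{sec.S}

Raise and lower indexes with $\eta$, set $V^j:=V^{0j}=-V_j$, and let $R_i^k:=\sum_j\RR_{ij}{}^{kj}$ be the Ricci tensor. The sectional generator of [F-LJ2, Proposition 6.1.1] is $H_0+\varrho^2D$, where $D$ is the operator described below. In the fourth expression the index 0 must be included in the sum, as it is in the computation of [F-LJ2], although the printed range starts at 1.

\begin{Prop}
The operators
\[
-\half\sum_{j=1}^d\big([H_0,H_j]V^j+V^j[H_0,H_j]\big),\qquad\sum_{j=1}^d[H_j,H_0]V^j,
\]
\[
\sum_{j=1}^dR_0^jV_j-\sum_{j,k=1}^d\RR_0{}^{j0k}V_jV_k\,,\qquad
-\tfrac14\sum_{i,j=0}^d\big([H_i,H_j]V^{ij}+V^{ij}[H_i,H_j]\big)
\]
induce the same operator $D$ on $T^1\M$, and $D$ is symmetric for the Liouville measure.
\end{Prop}
\Proof Set $K_j:=[H_0,H_j]$, and let $D'$ be the part of the fourth operator in which $i,j\ge1$. By (b), the operators $\sum K_jV_j$, $\sum V_jK_j$ and $D'$ commute with rotations, so they act on $T^1\M$. There each of them is determined by its bilinear form on pairs $F,F'\in C_c^\infty(T^1\M)$. By (a), all the fields involved, brackets included, are antisymmetric.

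The $V_{ij}$ with $i,j\ge1$ annihilate $F$ and $F'$. So the form of $D'$ vanishes. For the same reason (\ref{f.str}) gives $K_jF=\sum_ka_{jk}V_kF$, where $a_{jk}:=-\RR_{0j0k}=-\RR_0{}^{j0k}$ is symmetric in $j,k$. Hence $\sum K_jV_j$ and $\sum V_jK_j$ have the same symmetric form
\[
-\int\sum_{j,k}a_{jk}\,V_jF\;V_kF'\,d\mu .
\]
The first, second and fourth operators therefore all induce $D=\sum_{j,k}V_k\,a_{jk}\,V_j$. Finally $V_k(e_0\wedge e_k)=0$ and $V_k(e_0\wedge e_j)=e_k\wedge e_j$, so that $\sum_kV_ka_{jk}=-\sum_k\RR_{kj0k}=R_0^j$. Expanding $D$ now gives the third operator.\fin

\section{References}\label{sec.R}

\begin{description}
\item[{[B]}] Bailleul I. \ {\it A stochastic approach to relativistic diffusions.} Ann. Inst. H. Poincar\'e Probab. Statist. 46, n$^o\,$3, 760--795, 2010.

\item[{[B-F]}] Bailleul I., Franchi J. \ {\it Nonexplosion criteria for relativistic diffusions.} Ann. Probab. 40, n$^o\,$5, 2168--2196, 2012.

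\item[{[B-K-R]}] Bogachev V.I., Krylov N.V., R\"ockner M. \ {\it Elliptic and parabolic equations for measures.} Russian Math. Surveys 64, n$^o\,$6, 973--1078, 2009.

\item[{[Du]}] Dudley R.M. \ {\it Lorentz-invariant Markov processes in relativistic phase space.} Arkiv f\"or Matematik 6, n$^o\,$14, 241--268, 1965.

\item[{[F-LJ1]}] Franchi J., Le Jan Y. \ {\it Relativistic diffusions and Schwarzschild geometry.} Comm. Pure Appl. Math. 60, n$^o\,$2, 187--251, 2007.

\item[{[F-LJ2]}] Franchi J., Le Jan Y. \ {\it Curvature diffusions in general relativity.} Comm. Math. Phys. 307, 351--382, 2011; arXiv:1003.3849 (numbering of the March 2011 version).

\item[{[I-W]}] Ikeda N., Watanabe S. \ {\it Stochastic differential equations and diffusion processes.} North-Holland Kodansha, 1981.

\item[{[K-N]}] Kobayashi S., Nomizu K. \ {\it Foundations of differential geometry}, vol.~I. Interscience, 1963.

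\item[{[K]}] Kunita H. \ {\it Stochastic flows and stochastic differential equations.} Cambridge University Press, 1990.
\end{description}

\noindent\ub{A.M.S. Classification}: Primary 58J65; secondary 60H10, 60J60, 53C50.

\smallskip\noindent
\ub{Key Words}: Relativistic diffusion, frame bundle, Liouville measure, volume-preserving stochastic flow, time reversal.

\end{document}
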